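# A short proof of the Hakiki–Viens dimension theorem for Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hakiki and Viens computed the Hausdorff dimensions of the image and graph of a Borel set under a Gaussian process that need not be Hölder continuous. They assumed an integral condition $(C_\varepsilon)$ on the variance function. A one-step recursion shows that $(C_\varepsilon)$ is just a logarithmic decay condition. It therefore forces the paths to be $(1-\varepsilon)$-Hölder *in the canonical metric*, and the upper bounds become deterministic. This gives a short proof of their theorem, with stronger upper bounds that hold for all sets simultaneously. We also give short proofs of their companion zero–one laws and hitting estimates.

## 1. The theorem and its earlier proof

Let $X=(X_1,\dots,X_d)$ consist of independent copies of a centered continuous Gaussian process on $[0,1]$, defined on a complete probability space. Put
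$$\delta(s,t)=\big(\mathbb E(X_1(s)-X_1(t))^2\big)^{1/2},\qquad \rho\big((s,x),(t,y)\big)=\max\{\delta(s,t),|x-y|\}.$$
Thus $X(s)-X(t)$ has the law of $\delta(s,t)Z$, where $Z$ denotes a standard Gaussian vector in $\mathbb R^d$. We write $\dim$, $\dim_\delta$ and $\dim_\rho$ for Hausdorff dimension in the Euclidean metric, in $\delta$ and in $\rho$. The graph over $E$ is $\mathrm{Gr}_E X=\{(t,X(t)):t\in E\}$. Constants $c,C>0$ may change from line to line.

Throughout, $\gamma$ is continuous and increasing, $\gamma(0)=0$, and for some $\kappa\ge1$
$$\kappa^{-1}\gamma(|s-t|)\le\delta(s,t)\le\kappa\,\gamma(|s-t|).\tag{$\Gamma$}$$
(If this is known only for small $|s-t|$, work on finitely many short intervals and rescale time.) Condition $(C_\varepsilon)$ says that for some constant $c_*$ and all small $x>0$,
$$\int_0^{1/2}\gamma(xy)\,\frac{dy}{y\sqrt{\log(1/y)}}\le c_*\,\gamma(x)^{1-\varepsilon}.\tag{$C_\varepsilon$}$$
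Condition $(C_{0+})$ says that $(C_\varepsilon)$ holds for every $\varepsilon\in(0,1)$.

**Theorem 1.**

(a) *For every Borel set $E\subset[0,1]$, almost surely*
$$\dim X(E)\ge\min\{d,\dim_\delta E\},\qquad \dim_\rho \mathrm{Gr}_EX\ge\dim_\delta E.$$

(b) *If $(C_\varepsilon)$ holds for some $\varepsilon\in(0,1)$, then almost surely, for all $E\subset[0,1]$ simultaneously,*
$$\dim X(E)\le\dim_\rho \mathrm{Gr}_EX\le\min\Big\{\dim_\delta E+\varepsilon d,\ \frac{\dim_\delta E}{1-\varepsilon}\Big\}.$$

(c) *If $(C_{0+})$ holds, then for every Borel set $E\subset[0,1]$, almost surely*
$$\dim X(E)=\min\{d,\dim_\delta E\},\qquad \dim_\rho \mathrm{Gr}_EX=\dim_\delta E.$$

Since $\dim X(E)\le d$ always, this contains the main theorem of Hakiki and Viens [HV, Theorem 3.2 and Corollary 3.3]. Their version of (b) is the bound $\dim_\delta E+\varepsilon d$ for a fixed Borel set.

### Previous work

Hawkes [Ha] proved the image formula for processes with stationary increments when $\gamma(x)=O(x^\alpha)$ for some $\alpha>0$. Erraoui, Hakiki and Viens [EHV] extended it to $(C_{0+})$. The only proof of the full theorem that I know is the one in [HV]. Its upper bound has four steps:

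1. a cited chaining bound for local suprema;
2. a Gaussian regression argument, which bounds the probability that $X$ visits a given small ball during a short time interval [HV, Lemma 2.5];
3. a comparison of Hausdorff measure with a "$\gamma$-dyadic" net measure, whose proof is omitted there and appeals to concavity of $\gamma$;
4. an estimate of the expected content of a random cover of the graph.

Its lower bounds use two energy computations and Howroyd's version of Frostman's lemma for metric spaces.

Hakiki and Viens also use a pathwise covering argument for $\gamma(x)=\log^{-\beta}(1/x)$, where it gives the second bound in (b). They remark that it adapts to a hypothesis which they describe as stronger than $(C_{0+})$ [HV, Proposition 3.4 and Remark 3.5].

### What is new

The new step is Lemma 2, which shows that **a pathwise argument already works under $(C_\varepsilon)$, with no loss in the exponent**. Steps 2–4 are then replaced by the textbook covering of a Hölder graph [Ka, Chapter 10]. Step 1 is replaced by Lemma 3, which we prove in full.

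Lemma 3 is classical in substance. It uses Fernique's doubly exponential grids [Fe] and could also be derived from Dudley's modulus of continuity [Du]. See [DGZ] for the exact relation between entropy and Hölder exponents in the canonical metric.

The lower bound for the graph needs only a projection. The lower bound for the image is the usual energy argument. The proof of Theorem 1 quotes only two textbook facts, both for this last bound.

- **Frostman's lemma on the line** [Ca, Section II]. Let $\varphi$ be continuous and increasing with $\varphi(0)=0$, and let $E\subset[0,1]$ be Borel. Suppose that $\sum_i\varphi(|J_i|)$ is bounded away from $0$ over all countable covers of $E$ by intervals. Then $E$ carries a probability measure $\nu$ with $\nu(J)\le C\varphi(|J|)$ for all intervals $J\subset[0,1]$.
- **The energy method** [MP, Theorem 4.27]. A set that carries a probability measure $\mu$ with $\iint|x-y|^{-\alpha}\,d\mu\,d\mu<\infty$ has dimension at least $\alpha$.

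Section 2 is the complete proof of Theorem 1. Sections 3 and 4 treat the companion theorems of [HV] and are not needed for it.

## 2. Proof of Theorem 1

Put $h_n=2^{1-4^n}$ for $n\ge0$, so that $h_0=1$.

**Lemma 2.** *If $(C_\varepsilon)$ holds with $0<\varepsilon<1$, then $b_n=2^{n/\varepsilon}\gamma(h_n)$ is bounded.*

*Proof.* In $(C_\varepsilon)$ take $x=h_n$ with $n$ large, and keep only the range $2^{-3\cdot4^n}\le y\le2^{-4^n}$. On this range $xy\ge h_{n+1}$, and the weight $dy/(y\sqrt{\log(1/y)})$ has mass $2(\sqrt3-1)\sqrt{\log2}\cdot2^n\ge2^n$. Hence $2^n\gamma(h_{n+1})\le c_*\gamma(h_n)^{1-\varepsilon}$, that is,
$$b_{n+1}\le c_*2^{1/\varepsilon}\,b_n^{1-\varepsilon}.$$
For any $B$ with $B^\varepsilon\ge c_*2^{1/\varepsilon}$, it follows that $b_n\le B$ implies $b_{n+1}\le B$. ∎

By $(\Gamma)$, there is therefore a constant $K$ such that for all $n\ge0$,
$$|s-t|\le h_n\quad\Longrightarrow\quad\delta(s,t)\le r_n:=K2^{-n/\varepsilon}.\tag{1}$$

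**Lemma 3.** *If (1) holds with $0<\varepsilon<1$, then there is a random variable $L$ with $\mathbb EL^d\le C(K,\varepsilon,d)$ such that*
$$|X(s)-X(t)|\le L\,\delta(s,t)^{1-\varepsilon}\qquad\text{for all }s,t\in[0,1].\tag{2}$$

*Proof.* Let $T_n$ be the set of multiples of $h_n$ in $[0,1]$. Then $T_n\subset T_{n+1}$ and $\#T_n\le2^{4^n}$. Let $A\in[0,\infty]$ be the least number such that
$$|X(s)-X(t)|\le A\,2^n\delta(s,t)\qquad\text{for all }n\ge0\text{ and }s,t\in T_n.$$
Since $\mathbb Ee^{|Z|^2/4}=2^{d/2}$, a union bound gives, for $u\ge3$,
$$\mathbb P(A>u)\le\sum_{n\ge0}4^{4^n}\,\mathbb P(|Z|>2^nu)\le2^{d/2}\sum_{n\ge0}\big(4e^{-u^2/4}\big)^{4^n}\le Ce^{-u^2/4}.$$
So $\mathbb EA^d\le C(d)$.

Let $t_n$ be $t$ rounded down to $T_n$. By (1), both $\delta(t,t_n)$ and $\delta(t_n,t_{n+1})$ are at most $r_n$. The path is continuous and $2^kr_k$ decreases geometrically, so
$$|X(t)-X(t_n)|\le\sum_{k\ge n}A\,2^{k+1}r_k\le CA\,2^nr_n.$$
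Given $s\ne t$, choose $n\ge0$ with $r_{n+1}<\delta(s,t)\le r_n$. Then $\delta(s_n,t_n)\le3r_n$. Passing from $s$ to $t$ through $s_n$ and $t_n$ gives
$$|X(s)-X(t)|\le CA\,2^nr_n=CA\,K^\varepsilon r_n^{1-\varepsilon}\le C'A\,\delta(s,t)^{1-\varepsilon}.\qquad∎$$

**Proof of (b).** Fix a path satisfying (2) with $L<\infty$, and any set $E$ with $\dim_\delta E<\infty$. Let $\alpha>\dim_\delta E$ and $0<\eta<1$. Cover $E$ by sets $U_i$ of $\delta$-diameter at most $\ell_i$, where $\ell_i>0$ and $\sum\ell_i^\alpha<\eta$.

By (2), $X(U_i)$ has diameter at most $L\ell_i^{1-\varepsilon}$. It is therefore covered by at most $C_L\ell_i^{-\varepsilon d}$ cubes $Q$ of diameter $\ell_i$. The sets $U_i\times Q$ cover $\mathrm{Gr}_EX$, and their $\rho$-diameters, raised to the power $\alpha+\varepsilon d$, sum to at most $C_L\eta$. As $\eta$ is arbitrary, $\dim_\rho\mathrm{Gr}_EX\le\alpha+\varepsilon d$.

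The undivided sets $U_i\times X(U_i)$ have $\rho$-diameter at most $(1+L)\ell_i^{1-\varepsilon}$. They give $\dim_\rho\mathrm{Gr}_EX\le\alpha/(1-\varepsilon)$ in the same way. Now let $\alpha\downarrow\dim_\delta E$. Finally, for every $E$ the set $X(E)$ is a $1$-Lipschitz image of $\mathrm{Gr}_EX$, so its dimension is no larger. ∎

**Proof of (a).** The space $(E,\delta)$ is also a $1$-Lipschitz image of $\mathrm{Gr}_EX$. This proves the bound for the graph.

For the image, let $0<\alpha<\beta<\min\{d,\dim_\delta E\}$. An interval $J$ has $\delta$-diameter at most $\kappa\gamma(|J|)$, so Frostman's lemma applies with $\varphi=\gamma^\beta$ and gives a measure $\nu$ on $E$. By $(\Gamma)$, a $\delta$-ball of radius $r$ is covered by two intervals $J$ with $\gamma(|J|)\le\kappa r$, so it has $\nu$-measure at most $Cr^\beta$. Hence, for every $t$,
$$\int\frac{\nu(ds)}{\delta(s,t)^\alpha}\le\alpha\int_0^\infty\min\{1,Cr^\beta\}\,r^{-\alpha-1}\,dr<\infty.$$
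This bound does not depend on $t$, and $\alpha<d$, so
$$\mathbb E\iint\frac{\nu(ds)\,\nu(dt)}{|X(s)-X(t)|^\alpha}=\mathbb E|Z|^{-\alpha}\iint\frac{\nu(ds)\,\nu(dt)}{\delta(s,t)^\alpha}<\infty.$$
The energy method, applied to $\nu\circ X^{-1}$, gives $\dim X(E)\ge\alpha$ almost surely. Let $\alpha\uparrow\min\{d,\dim_\delta E\}$ along a sequence. ∎

**Proof of (c).** Combine (a) with (b) for $\varepsilon=1/2,1/3,\dots$ ∎

**Remark.** Lemma 2 loses nothing. For $0<\varepsilon<1$,
$$(C_\varepsilon)\iff\gamma(x)=O\big(\log^{-1/(2\varepsilon)}(1/x)\big)\quad\text{as }x\to0.$$
The forward implication follows from Lemma 2 and monotonicity. For the converse, substitute $v=\log(1/y)$. The integral in $(C_\varepsilon)$ is then at most
$$\int_0^\infty\min\{\gamma(x),Cv^{-1/(2\varepsilon)}\}\,v^{-1/2}\,dv=C'\gamma(x)^{1-\varepsilon}.$$
So $(C_{0+})$ says exactly that $\gamma$ decays faster than every negative power of $\log(1/x)$.

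## 3. The zero–one laws

Theorems 3.6 and 3.9 of [HV] show that both dimensions remain nonrandom when $(C_{0+})$ fails. They assume $\gamma(x)\sqrt{\log(1/x)}\to0$ and are proved by two different arguments based on the Karhunen–Loève expansion. We prove both at once by adding an independent copy of $X$.

That a random perturbation preserves finite energy is a familiar idea from the study of prevalence [BH, FH], and a related kernel estimate appears in [HV]. The use of an independent copy is in the spirit of Fernique's zero–one law [Fe].

**Theorem 4.** *Assume only $(\Gamma)$. For every Borel set $E\subset[0,1]$, both $\dim X(E)$ and $\dim_\rho\mathrm{Gr}_EX$ are almost surely constant.*

*Proof.* For $f\in C([0,1],\mathbb R^d)$ put $m_f(s,t)=|f(s)-f(t)|$ in the image case, and $m_f(s,t)=\max\{\delta(s,t),|f(s)-f(t)|\}$ in the graph case. Let $\alpha>0$, with $\alpha<d$ in the image case. Define
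$$\mathcal A_\alpha=\Big\{f:\ \iint m_f^{-\alpha}\,d\nu\,d\nu<\infty\text{ for some probability measure }\nu\text{ with }\nu(E)=1\Big\}.$$
The integral is lower semicontinuous in $(f,\nu)$, and $\nu\mapsto\nu(E)$ is Borel. So $\mathcal A_\alpha$ is analytic, and hence universally measurable [Ke, §§17, 21].

The dimension of an analytic subset of a complete separable metric space is the supremum of those $\alpha$ for which it carries a probability measure of finite $\alpha$-energy [Ho]. Also, every probability measure on a continuous image of $E$ is the image of one on $E$, by the Jankov–von Neumann selection theorem [Ke, §18]. The dimension in question therefore equals $\sup\{\alpha\in\mathbb Q:X\in\mathcal A_\alpha\}$, with $\sup\emptyset=0$. It suffices to show that $p=\mathbb P(X\in\mathcal A_\alpha)$ is $0$ or $1$.

We claim that for every fixed $f$ and all $s\neq t$,
$$\mathbb E\,m_{f+X}(s,t)^{-\alpha}\le C\,m_f(s,t)^{-\alpha}.\tag{3}$$
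Write $u=\delta(s,t)$ and $v=f(s)-f(t)$. In the graph case, (3) follows from
$$\max\{u,|v|\}\le(1+|Z|)\max\{u,|v+uZ|\}.$$
In the image case, (3) is trivial for $v=0$, and otherwise we may scale to $|v|=1$. On the ball $|x|\le1/2$, the density of $v+uZ$ is at most $u^{-d}e^{-1/(8u^2)}\le C$. Hence
$$\mathbb E|v+uZ|^{-\alpha}\le2^\alpha+C\int_{|x|\le1/2}|x|^{-\alpha}\,dx,$$
which proves (3).

By (3), if $f\in\mathcal A_\alpha$ then $f+X\in\mathcal A_\alpha$ almost surely. Let $X'$ be an independent copy of $X$. The sum $X+X'$ has the law of $\sqrt2X$, and $\mathcal A_\alpha$ is invariant under multiplication by nonzero scalars. By Fubini's theorem,
$$p=\mathbb P(X+X'\in\mathcal A_\alpha)\ge\mathbb P(X\in\mathcal A_\alpha\text{ or }X'\in\mathcal A_\alpha)=2p-p^2.$$
Hence $p\in\{0,1\}$. ∎

## 4. The hitting estimates

Lemma 3 also supplies the regularity needed for [HV, Theorem 4.1], which is the case $G=E\times F$ of the next theorem after rescaling time. The gain here is more modest. We combine Lemma 3 with the conditioning device of [DMX] and the standard second moment method, as in [NV, HV].

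In this section we assume, as [HV] do, that $\operatorname{Var}X_1(t)=\gamma(t)^2$. Fix $0<a<1$ and $M>0$. For a Borel set $G\subset[a,1]\times[-M,M]^d$, let $H_G$ be the event that $X(t)=x$ for some $(t,x)\in G$. Write $\mathcal H^\alpha_\rho$ for Hausdorff measure in $\rho$. Put $I(\mu)=\iint\rho^{-d}\,d\mu\,d\mu$ and $\operatorname{Cap}(G)=\sup_\mu1/I(\mu)$, the supremum being over probability measures on $G$.

**Theorem 5.** *The following hold with constants independent of $G$.*

(a) *Suppose that for some $c_0<1/\kappa$ we have $\gamma(t)-\gamma(s)\le c_0\gamma(t-s)$ whenever $a\le s<t\le1$ and $t-s$ is small enough. Then $\mathbb P(H_G)\ge c\operatorname{Cap}(G)$.*

(b) *If $(C_\varepsilon)$ holds with $0\le\varepsilon<1$, then $\mathbb P(H_G)\le C\,\mathcal H_\rho^{(1-\varepsilon)d}(G)$.*

*Proof.* Split $[a,1]$ into $N$ closed intervals $J$ of $\delta$-diameter at most $\gamma(a)/2$. For (a), take them so short that the hypothesis applies within each.

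(a) Let $s\ne t$ lie in one interval $J$, and write $\delta=\delta(s,t)$. Then $|\gamma(t)-\gamma(s)|\le c_0\kappa\delta$, so the covariance matrix $\Sigma$ of $(X_1(s),X_1(t))$ satisfies
$$4\det\Sigma=\big(\delta^2-(\gamma(t)-\gamma(s))^2\big)\big((\gamma(t)+\gamma(s))^2-\delta^2\big)\ge c\,\delta^2.$$
By Cauchy–Schwarz, $z^{\mathsf T}\Sigma^{-1}z\ge(z_1-z_2)^2/\delta^2$ for $z\in\mathbb R^2$. Writing $\rho=\rho((s,x),(t,y))$, the density of $(X(s),X(t))$ at $(x,y)$ is therefore at most
$$C\delta^{-d}e^{-|x-y|^2/(2\delta^2)}\le C'\rho^{-d}.$$
Consequently, for all $s,t\in J$,
$$\mathbb P\big(|X(s)-x|\le r,\ |X(t)-y|\le r\big)\le Cr^{2d}\rho^{-d}.\tag{4}$$
Indeed, if $\rho>4r$, integrate the density bound; the event is empty if $s=t$. If $\rho\le4r$, use $\mathbb P(|X(s)-x|\le r)\le Cr^d$.

Given a probability measure $\mu$ on $G$, choose an interval $J$ and a compact set $G'\subset G\cap(J\times\mathbb R^d)$ with $\mu(G')\ge1/(2N)$. For $0<r\le1$ let
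$$W_r=\mu\{(t,x)\in G':|X(t)-x|\le r\}.$$
Then $\mathbb EW_r\ge cr^d$, and $\mathbb EW_r^2\le Cr^{2d}I(\mu)$ by (4). Hence
$$\mathbb P\Big(\min_{(t,x)\in G'}|X(t)-x|\le r\Big)\ge\mathbb P(W_r>0)\ge\frac{(\mathbb EW_r)^2}{\mathbb EW_r^2}\ge\frac c{I(\mu)}.$$
Let $r\downarrow0$.

(b) We first show that for small $r$, every set $U$ of $\delta$-diameter at most $r$ satisfies
$$\mathbb E\big(\operatorname{diam}X(U)\big)^d\le Cr^{(1-\varepsilon)d}.\tag{5}$$
For $\varepsilon>0$ this follows from Lemmas 2 and 3.

For $\varepsilon=0$, choose $\lambda\in(0,1/2)$ so that the weight in $(C_0)$ gives mass $2c_*$ to $[\lambda,1/2]$. Then $\gamma(\lambda x)\le\gamma(x)/2$ for small $x$. Iterating gives $\gamma(xy)\le2y^\theta\gamma(x)$ for $0<y\le1$, where $\lambda^\theta=1/2$. Let $[t,t+x]$ be the smallest closed interval containing $U$. We may assume $x>0$, and $\gamma(x)\le\kappa r$ by $(\Gamma)$. The process $u\mapsto X(t+xu)/\gamma(x)$ on $[0,1]$ has canonical metric at most $2\kappa|u-u'|^\theta$. It therefore satisfies (1) with $1/2$ in place of $\varepsilon$, and with $K$ independent of $U$. Lemma 3 applied to this process gives (5).

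Also, $S=\sup_t|X(t)|$ has a finite $d$-th moment. This follows from Lemmas 2 and 3, because $X(0)=0$ and $(C_0)$ implies $(C_{1/2})$.

Now fix $J$ and $t_0\in J$. Put $\xi=X(t_0)$ and $g(t)=\mathbb E[X_1(t)X_1(t_0)]/\gamma(t_0)^2$. By Cauchy–Schwarz, $|g(s)-g(t)|\le\delta(s,t)/\gamma(a)$. Since $g(t_0)=1$, we have $g\ge1/2$ on $J$. The process $X-g\xi$ is independent of $\xi$, and hence so is the random map
$$\Phi(t,x)=\xi+\frac{x-X(t)}{g(t)}.$$
Moreover, $X(t)=x$ exactly when $\Phi(t,x)=\xi$.

Let $V\subset J\times[-M,M]^d$ be compact with $\rho$-diameter at most $r$, and let $U$ be its projection to $J$. Then
$$\operatorname{diam}\Phi(V)\le2\operatorname{diam}X(U)+Cr(1+S).$$
Since $\xi$ has a bounded density and is independent of $\Phi$, (5) gives, for small $r$,
$$\mathbb P(H_V)=\mathbb P\big(\xi\in\Phi(V)\big)\le C\,\mathbb E\big(\operatorname{diam}\Phi(V)\big)^d\le Cr^{(1-\varepsilon)d}.$$
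Sum this over a fine cover of $G\cap(J\times\mathbb R^d)$, take the infimum over such covers, and sum over the $N$ intervals. ∎
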